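\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Small units and extreme class numbers are rare in every multiquadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for every $A$ there is a $\delta>0$ such that any real multiquadratic field of degree $n$ has at most $2n^{1-\delta}$ quadratic subfields $\Q(\sqrt d)$ whose fundamental unit is at most $d^A$. The bound is independent of the size and the factorization of the discriminants. It follows from a uniform theorem on $S$-units in cyclic extensions of prime degree. We also construct fields of degree $2^r$ in which $r(r+1)/2$ quadratic subfields simultaneously have class numbers of the conjectured maximal size.
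\end{abstract}

\maketitle

\section{Introduction}

The size of the class number of a quadratic field has been studied since Gauss, and the real case is much less well understood than the imaginary one. Let $d>1$ be a fundamental discriminant. Write $h(d)$ for the class number of $\Q(\sqrt d)$, $\varepsilon_d$ for its fundamental unit and $\chi_d$ for the Kronecker symbol. These are related by Dirichlet's formula
\begin{equation}\label{Dirichlet}
h(d)=\frac{\sqrt d\, L(1,\chi_d)}{2\log\varepsilon_d}.
\end{equation}
On the Generalized Riemann Hypothesis, J. E. Littlewood \cite{Li} proved that
\begin{equation}\label{Littlewood}
L(1,\chi_d)\ll \log\log d.
\end{equation}
His argument needs only a zero-free half-plane, and one has been announced in the recent preprint \cite{OA}. Since $\varepsilon_d>\sqrt d/2$, the bound \eqref{Littlewood} gives $h(d)\ll \sqrt d\,(\log\log d)/\log d$. It also shows that this order can be attained only if
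\begin{equation}\label{Small}
\varepsilon_d\leq d^A
\end{equation}
for some constant $A$.

H. L. Montgomery and P. J. Weinberger \cite{MoWe} proved that this order is attained infinitely often, and W. Duke \cite{Du1}, \cite{Du2} studied the same question for fields of higher degree. Y. Lamzouri \cite{La} showed that infinitely many $d$ satisfy
\begin{equation}\label{Extreme}
h(d)\geq (e^{\gamma}+o(1))\sqrt d\cdot\frac{\log\log d}{\log d},
\end{equation}
and conjectured that the constant is optimal. (Formula \eqref{Dirichlet} is written in \cite{La} without the factor $2$, so the constant appears there as $2e^\gamma$.)

Such fields are known to be rare when they are ordered by discriminant. Lamzouri proved that \eqref{Extreme} holds for $x^{1/2+o(1)}$ discriminants $d\le x$. The frequency of \eqref{Small} was investigated by C. Hooley \cite{Ho}. After work of Fouvry, Jouve and Reuss for $A<3$, Y. Diao \cite{Di} recently used the determinant method to show that for any $A\geq 3$ it holds for only $O_A(x^{1-c/A^2})$ discriminants $d\leq x$.

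These estimates say nothing about a family of fields that is sparser than the exceptional set. Moreover, additive structure in a family does not rule out large class numbers. Indeed, G. Cherubini, A. Fazzari, A. Granville, V. Kala and P. Yatsyna \cite{CFGKY} showed that, for any $k$, the fields $\Q(\sqrt{a+1}),\dots,\Q(\sqrt{a+k})$ can all have class numbers of the maximal order.

In this paper we prove that multiplicative structure does rule them out, however sparse the family is. The finite families of real quadratic fields that are closed under multiplication of discriminants are the sets of quadratic subfields of the real multiquadratic fields $\Q(\sqrt{a_1},\dots,\sqrt{a_r})$.

\begin{thm}\label{Main}
\hfill
\begin{itemize}
\item[(a)] For every $A\geq 1$ there is a $\delta=\delta(A)>0$ such that every real multiquadratic field of degree $n$ has at most $2n^{1-\delta}$ quadratic subfields $\Q(\sqrt d)$ with $\varepsilon_d\leq d^A$.
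\item[(b)] For every $r\geq 1$ there are infinitely many real multiquadratic fields of degree $2^r$ having $r(r+1)/2$ quadratic subfields that satisfy both $\varepsilon_d=d^{1/2+o(1)}$ and \eqref{Extreme}.
\end{itemize}
\end{thm}

Part (a) is our main result. It has no exceptional fields, and makes no assumption on the number or the size of the ramified primes. To our knowledge, it was not previously known that a real multiquadratic field of large degree must have even one quadratic subfield for which \eqref{Small} fails. Combining it with \eqref{Dirichlet}, we obtain the following.

\begin{cor}\label{ClassNumbers}
Assume \eqref{Littlewood}. For every $\lambda>0$ there is a $\delta>0$ such that every real multiquadratic field of degree $n$ has at most $2n^{1-\delta}$ quadratic subfields with $h(d)\geq \lambda\sqrt d\,(\log\log d)/\log d$.
\end{cor}

This is the only statement in the paper that depends on \eqref{Littlewood}.

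We deduce part (a) from a more general theorem. Let $\ell$ be a prime, $F$ a number field with absolute Galois group $G_F$, and $S$ a finite set of places of $F$ containing the archimedean ones. The continuous characters $\chi:G_F\to\Fl$ form a vector space over $\Fl$. A non-zero $\chi$ cuts out a cyclic extension $K_\chi/F$ of degree $\ell$. We write $D_\chi$ for the absolute norm of the prime-to-$S$ part of its relative discriminant. Call $\chi$ \emph{$A$-small} if $\chi\neq 0$ and $K_\chi$ contains an $S$-unit $\varepsilon$, no positive power of which lies in $F$, such that
$$\hgt(\varepsilon)\leq A\log D_\chi.$$
Here $\hgt$ is the absolute logarithmic Weil height.

\begin{thm}\label{General}
Let $\ell$ be a prime and $s,A\geq 1$. There is an integer $r=r(\ell,s,A)$ such that, for all $F$ and $S$ as above with $|S|\leq s$, no affine subspace of dimension $r$ consists entirely of $A$-small characters.
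\end{thm}

By the density theorem of Furstenberg and Katznelson \cite{FuKa}, it follows that in any group of $n$ such characters only $o(n)$ are $A$-small, uniformly in the group. For $F=\Q$ and $\ell=3$ this applies to the abelian cubic fields considered in \cite{Du2}. For $\ell=2$ we get a power saving, which also holds for arbitrary product sets.

\begin{cor}\label{Products}
For every $A\geq 1$ there is an $r$ with the following property. Let $\mathcal A_1,\dots,\mathcal A_r$ be any sets of $N$ positive square-free integers. Then at most $2N^{r-2^{-r}}$ tuples in $\mathcal A_1\times\dots\times\mathcal A_r$ give a quadratic field $\Q(\sqrt{a_1\cdots a_r})$ satisfying \eqref{Small}.
\end{cor}

The construction for part (b) of Theorem \ref{Main} shows that two factors do not suffice here, even when $A=1$.

The proof of Theorem \ref{General} has two steps. First, we show that small units belonging to the vertices of a cube of characters always satisfy one fixed polynomial equation. A cube of dimension $k$ has $2^k$ vertices, but the Galois group acts on these units in at most $\ell^{k+1}$ ways. This allows us to construct an auxiliary polynomial by the law of large numbers, as in the proof of Roth's theorem \cite{Ro}. Its value is forced to vanish by congruences at the ramified primes, which are a familiar source of height bounds (see \cite{AmDv}).

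Second, we show that a nearly injective complex function on a large vector space over $\Fl$ cannot satisfy such an equation. This replaces the usual zero estimate, and is similar in spirit to the theorem of Elekes and Szab\'o \cite{ElSz}. It comes down to the fact that the projective plane over $\Fl$ cannot be realized in characteristic zero. This step uses compactness, so we do not obtain explicit values of $r$ or $\delta$.

\section{An algebraic relation between small units}

In this section, all constants depend only on $\ell$, $s$ and $A$, and ``small'' means $A$-small. We regard $\overline F$ as a subfield of $\C$. Note that $[F:\Q]\leq 2s$.

For each place $\nu$ of $F$, fix an absolute value $|\cdot|_\nu$ on $\overline F$ above $\nu$ that restricts to the usual real or $p$-adic absolute value on $\Q$. Put $n_\nu=[F_\nu:\Q_\nu]/[F:\Q]$, so that $1/(2s)\leq n_\nu\leq 1$. If $\E_\sigma$ denotes the average over $\sigma\in G_F$, then every $\alpha\in\overline F^{\times}$ satisfies
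\begin{equation}\label{Product}
\sum_\nu n_\nu\,\E_\sigma\log|\sigma\alpha|_\nu=0,
\qquad
\sum_\nu n_\nu\,\E_\sigma\big|\log|\sigma\alpha|_\nu\big|=2\hgt(\alpha).
\end{equation}
Let $\mathcal P_\chi$ be the set of primes $\mathfrak p\notin S$ of $F$ that ramify in $K_\chi$ and do not divide $\ell$, and put $q_\chi=\prod_{\mathfrak p\in\mathcal P_\chi}N\mathfrak p$.

\begin{lem}\label{Eta}
There is a constant $B\geq 1$ such that, for every small $\chi$, there is an $S$-unit $\eta_\chi$ with $F(\eta_\chi)=K_\chi$,
\begin{equation}\label{EtaHeight}
\hgt(\eta_\chi)\leq B(1+\log q_\chi),
\end{equation}
and
\begin{equation}\label{EtaCongruence}
n_{\mathfrak p}\log|\sigma\eta_\chi-1|_{\mathfrak p}\leq-\frac{\log N\mathfrak p}{2\ell s}
\qquad(\mathfrak p\in\mathcal P_\chi,\ \sigma\in G_F).
\end{equation}
\end{lem}

\begin{proof}
Let $\varepsilon$ be as in the definition of a small character, let $\tau$ generate $\mathrm{Gal}(K_\chi/F)$, and put $\eta_\chi=(\tau\varepsilon/\varepsilon)^\ell$. This has relative norm $1$. If it were in $F$ we would have $\eta_\chi^\ell=1$, and hence $\varepsilon^{\ell^2}\in F$, which is excluded. So $F(\eta_\chi)=K_\chi$.

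Each prime in $\mathcal P_\chi$ divides the relative discriminant to the power $\ell-1$. The contribution of the primes above $\ell$ is bounded in terms of $\ell$ and $[F:\Q]$. Therefore $D_\chi\ll q_\chi^{\ell-1}$, and \eqref{EtaHeight} follows since $\hgt(\eta_\chi)\leq 2\ell\hgt(\varepsilon)$.

Finally, let $\mathfrak p\in\mathcal P_\chi$, so that $\mathfrak p=\mathfrak P^\ell$ in $K_\chi$. Then $\varepsilon^\ell=cu$, where $c\in F^\times$ and $u$ is a unit at $\mathfrak P$. As $\tau$ fixes $\mathfrak P$ and acts trivially on its residue field, the number $\eta_\chi=\tau u/u$ and its conjugates over $F$ are all congruent to $1$ modulo $\mathfrak P$. The left side of \eqref{EtaCongruence} is thus at most $-(\log N\mathfrak p)/(\ell[F:\Q])$.
\end{proof}

We fix such an $\eta_\chi$ for each small $\chi$. By a \emph{$k$-cube} in a vector space over $\Fl$ we mean a family of the form
$$(x_0+\omega_1x_1+\dots+\omega_kx_k)_{\omega\in\Omega},\qquad \Omega=\{0,1\}^k.$$
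Its vertices need not be distinct.

\begin{pro}\label{Relation}
There are an integer $k\geq 1$ and a non-zero polynomial $P\in\Z[Y_\omega:\omega\in\Omega]$, depending only on $\ell$, $s$ and $A$, such that
$P\big((\eta_{\chi_\omega})_{\omega\in\Omega}\big)=0$
for every $k$-cube $(\chi_\omega)$ of small characters.
\end{pro}

\begin{proof}
Put $C=8\ell sB$ and $\kappa=1/(32\ell s^2C)$. Choose $k$ so large that, with $m=2^k$,
\begin{equation}\label{Choice}
2(s+1)\ell^{k+1}e^{-2\kappa^2m}<1/2.
\end{equation}
The polynomials of degree at most $1$ in each $Y_\omega$ form a free $\Z$-module of rank $2^m$. The products $\prod_{\omega\in I}Y_\omega$ with $I\subseteq\Omega$ form a basis, and so do the products $\prod_{\omega\in I}(Y_\omega-1)$. Hence, for each family $\mathcal I$ of more than $2^{m-1}$ subsets of $\Omega$, we can fix a non-zero polynomial
\begin{equation}\label{Auxiliary}
G_{\mathcal I}=\sum_{I\in\mathcal I}b_I\prod_{\omega\in I}Y_\omega
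=\sum_{I\in\mathcal I}c_I\prod_{\omega\in I}(Y_\omega-1)
\qquad(b_I,c_I\in\Z).
\end{equation}
There are finitely many such families. Let $\Gamma$ be the largest of the sums $\sum_I|b_I|$, and put $M_0=1+32\ell s^2\log\Gamma$. By Northcott's theorem, some non-zero $P_0\in\Z[Y]$ vanishes at all algebraic numbers of degree at most $2\ell s$ and height at most $B(1+M_0)$. We take
$$P=P_0(Y_{(0,\dots,0)})\prod_{\mathcal I}G_{\mathcal I}.$$

Let $(\chi_\omega)$ be a $k$-cube of small characters, and write $\eta_\omega=\eta_{\chi_\omega}$. Let $\psi$ be a vertex for which $q_\psi$ is largest, and put $M=\log q_\psi$. If $M\leq M_0$, then the factor $P_0$ vanishes by \eqref{EtaHeight}. So we assume that $M>M_0$. Then \eqref{Product} and \eqref{EtaHeight} give
$$\big|\log|\sigma\eta_\omega|_\nu\big|\leq 4\ell s\hgt(\eta_\omega)\leq CM$$
for all $\sigma$, $\nu$ and $\omega$.

The vector $(\chi_\omega(\sigma))_\omega$ takes at most $\ell^{k+1}$ values as $\sigma$ varies, and it determines $(\sigma\eta_\omega)_\omega$. Therefore there are at most $s\ell^{k+1}$ vectors
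\begin{equation}\label{Vectors}
\left(\frac{\log|\sigma\eta_\omega|_\nu}{CM}\right)_{\omega\in\Omega}\in[-1,1]^\Omega
\qquad(\nu\in S,\ \sigma\in G_F).
\end{equation}
For $\mathfrak p\in\mathcal P_\psi$, let $\Omega_{\mathfrak p}$ be the set of $\omega$ with $\mathfrak p\in\mathcal P_{\chi_\omega}$. Since tame inertia is procyclic, there is a $\sigma_{\mathfrak p}\in G_F$ such that $\Omega_{\mathfrak p}=\{\omega:\chi_\omega(\sigma_{\mathfrak p})\neq0\}$. So there are at most $\ell^{k+1}$ distinct sets $\Omega_{\mathfrak p}$. Moreover $|\Omega_{\mathfrak p}|\geq m/2$, because an affine function that is not identically zero on $\{0,1\}^k$ vanishes on at most half of this set.

Let $\mathcal I$ be the family of all $I\subseteq\Omega$ such that
$$\Big|\sum_{\omega\in I}\mu_\omega-\frac12\sum_{\omega\in\Omega}\mu_\omega\Big|\leq\kappa m$$
whenever $\mu$ is one of the vectors \eqref{Vectors} or the indicator function of one of the sets $\Omega_{\mathfrak p}$. By Hoeffding's inequality, each $\mu$ excludes a proportion at most $2e^{-2\kappa^2m}$ of the subsets. Hence $|\mathcal I|>2^{m-1}$ by \eqref{Choice}. We claim that $\Theta=G_{\mathcal I}((\eta_\omega)_\omega)$ is zero.

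Suppose it is not. For $\nu\in S$, the first expansion in \eqref{Auxiliary} gives
$$\log|\sigma\Theta|_\nu\leq\frac12\sum_{\omega\in\Omega}\log|\sigma\eta_\omega|_\nu+\kappa CmM+\log\Gamma.$$
Applying the product formula to the $S$-units $\eta_\omega$, we deduce that
\begin{equation}\label{Inside}
\sum_{\nu\in S}n_\nu\,\E_\sigma\log|\sigma\Theta|_\nu\leq\frac{mM}{32\ell s}+s\log\Gamma.
\end{equation}
For $\nu\notin S$ the $\eta_\omega$ are integral, so $|\sigma\Theta|_\nu\leq1$. If $\mathfrak p\in\mathcal P_\psi$, then every $I\in\mathcal I$ satisfies $|I\cap\Omega_{\mathfrak p}|\geq m/4-\kappa m\geq m/8$. The second expansion in \eqref{Auxiliary}, together with \eqref{EtaCongruence}, therefore gives
\begin{equation}\label{Outside}
\sum_{\nu\notin S}n_\nu\,\E_\sigma\log|\sigma\Theta|_\nu
\leq-\frac m8\sum_{\mathfrak p\in\mathcal P_\psi}\frac{\log N\mathfrak p}{2\ell s}=-\frac{mM}{16\ell s}.
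\end{equation}
The left sides of \eqref{Inside} and \eqref{Outside} add up to zero by \eqref{Product}. Thus $mM\leq32\ell s^2\log\Gamma$, which contradicts $M>M_0$.
\end{proof}

\section{Polynomial identities on cubes: proof of Theorem \ref{General}}

The second ingredient is the following proposition, which involves no arithmetic. Injective additive maps show that it would be false if $\C$ were replaced by an infinite field of characteristic $\ell$.

\begin{pro}\label{Dense}
Let $\ell$ be a prime, let $k\geq1$, and let $P\in\C[Y_\omega:\omega\in\Omega]$ be non-zero. There is an $r$ with the following property. If $z:\Fl^r\to\C$ takes each value at most $\ell$ times, then $P\big((z(x_\omega))_\omega\big)\neq0$ for some $k$-cube $(x_\omega)$ in $\Fl^r$.
\end{pro}

We need four lemmas. The first is the standard box inequality (compare \cite{Er}).

\begin{lem}\label{Box}
Let $\mathcal A_1,\dots,\mathcal A_k$ be finite sets, and let $\mathcal E$ be a subset of density $\theta$ of their product. Choose $a_i^0,a_i^1\in\mathcal A_i$ independently and uniformly. Then, with probability at least $\theta^{2^k}$, all the points $(a_1^{\omega_1},\dots,a_k^{\omega_k})$ with $\omega\in\{0,1\}^k$ lie in $\mathcal E$.
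\end{lem}

\begin{proof}
Let $\theta_j$ be the corresponding probability when only the first $j$ coordinates are doubled. Then $\theta_0=\theta$. Conditioning on all coordinates except the $j$-th and applying the Cauchy--Schwarz inequality gives $\theta_j\geq\theta_{j-1}^2$.
\end{proof}

The next lemma turns a polynomial identity into linear relations. The use of differentials to linearize algebraic dependence is classical (see \cite{In}).

\begin{lem}\label{Linearize}
Suppose that Proposition \ref{Dense} fails for $P$. Then for every $t\geq1$ there is a map $v_t$ from $\Fl^t$ to a vector space over a field of characteristic zero such that
\begin{itemize}
\item[(i)] the image of every $k$-cube is a linearly dependent family;
\item[(ii)] the image of every affinely independent family is linearly independent.
\end{itemize}
\end{lem}

\begin{proof}
Consider complex affine space with coordinates $y_x$ indexed by $x\in\Fl^t$. Let $Z$ be the algebraic set defined by the equations $P((y_{x_\omega})_\omega)=0$, one for each $k$-cube in $\Fl^t$. We claim that $Z$ has an irreducible component $Z'$ on which the functions $(y_x)_{x\in T}$ are algebraically independent for every affinely independent set $T$.

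If not, then for each component $Z_i$ there are an affinely independent set $T_i$ and a non-zero polynomial $G_i$ in $(y_x)_{x\in T_i}$ that vanishes on $Z_i$. Given $r$, let $z:\Fl^r\to\C$ be a counterexample to the proposition, and let $L:\Fl^t\to\Fl^r$ be a uniformly random affine map. The point $z\circ L$ always lies on $Z$. However, the values $z(L(x))$ with $x\in T_i$ are independent, and each takes any given value with probability at most $\ell^{1-r}$. By the Schwartz--Zippel lemma, $G_i(z\circ L)=0$ with probability at most $\ell^{1-r}\deg G_i$. Hence $1\leq\ell^{1-r}\sum_i\deg G_i$, which is false for large $r$. This proves the claim.

Let $v_t(x)$ be the differential $dy_x$ in the space of K\"ahler differentials of the function field $\C(Z')$ over $\C$. In characteristic zero, a family of functions is algebraically independent if and only if its differentials are linearly independent. This gives (i) and (ii).
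\end{proof}

The characteristic enters again through the following form of von Staudt's construction. For $\ell=2$ it says that the Fano plane cannot be represented by subspaces in characteristic zero, a known fact that is used for example in \cite{DFZ}.

\begin{lem}\label{Plane}
Let $V_a$, for $a\in\Fl^3\setminus\{0\}$, be subspaces of a vector space over a field of characteristic zero. Suppose that
\begin{itemize}
\item[(i)] $V_c\subseteq V_a+V_b$ whenever $a,b$ are linearly independent and $c$ is a non-zero vector in their span;
\item[(ii)] the sum $V_a+V_b+V_c$ is direct whenever $a,b,c$ are linearly independent.
\end{itemize}
Then all the $V_a$ are zero.
\end{lem}

\begin{proof}
Fix $c\neq0$ and $w\in V_c$. If $a$ is not a multiple of $c$, then $V_c\subseteq V_a\oplus V_{a+c}$. So there is a unique $f(a)\in V_a$ such that $w+f(a)\in V_{a+c}$.

Let $a,b,c$ be a basis, and write $f(a+b)=w_a+w_b$ with $w_a\in V_a$ and $w_b\in V_b$. Then
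$$w+w_a+w_b\in V_{a+b+c}\subseteq V_{a+c}+V_b.$$
Since $V_{a+c}\subseteq V_a+V_c$, it follows from (ii) that $w+w_a\in V_{a+c}$. Hence $w_a=f(a)$, and in the same way $w_b=f(b)$. Thus $f(a+b)=f(a)+f(b)$.

Applying this to the bases $a,\ b+ja,\ c$ for $0\leq j<\ell$, we get
$$f(b)=f(b+\ell a)=f(b)+\ell f(a).$$
Therefore $f(a)=0$, and $w\in V_c\cap V_{a+c}=0$.
\end{proof}

To find such a projective plane, we pass to a limit in which there is more symmetry. Let $W$ be the space of finitely supported sequences $(x_1,x_2,\dots)$ in $\Fl$, with standard basis $e_1,e_2,\dots$. We identify $W$ with $\Fl^j\times W$ in the obvious way.

A \emph{configuration} is a map $v$ from $W$ to a vector space over some field of characteristic zero. For $X\subseteq W$, let $\spn X$ be the span of $v(X)$. The \emph{rank function} of $v$ is $\rho(T)=\dim\spn T$, defined for finite $T\subset W$. A pointwise limit of rank functions is the rank function of an ultraproduct of the corresponding configurations. So the set $\mathcal R$ of all rank functions is a compact metrizable space under pointwise convergence.

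For finite $T$ and arbitrary $X$, put
$$\rho(T\mid X)=\dim\big(\spn{T\cup X}/\spn X\big)=\min_{\substack{X'\subseteq X\\ X'\text{ finite}}}\big(\rho(T\cup X')-\rho(X')\big).$$
This is a Borel function of $\rho$. In particular, $v(x)\in\spn X$ is a Borel condition on $\rho$. When $\rho$ is random, $v$ will denote any configuration with rank function $\rho$.

Call a random element $\rho$ of $\mathcal R$ \emph{invariant} if $\rho\circ\phi$ has the same law as $\rho$ for every affine bijection $\phi$ of $W$. The same then holds for every affine injection, because on a given finite set an affine injection agrees with some affine bijection. Consequently,
\begin{equation}\label{SameLaw}
\rho(T\mid X)\ \text{ and }\ \rho(\phi(T)\mid\phi(X))\ \text{ have the same law}
\end{equation}
for every affine injection $\phi:W\to W$.

Define the \emph{derivative} of $\rho$ by
$$\rho'(T)=\rho\big(\{1\}\times T\ \big|\ \{0\}\times W\big).$$
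It is the rank function of the configuration $x\mapsto v(1,x)$ modulo $\spn{\{0\}\times W}$. If $\rho$ is invariant then so is $\rho'$, as one sees by using the bijections $\mathrm{id}\times\phi$. The iterated derivatives are given by
\begin{equation}\label{Iterate}
\rho^{(j)}(T)=\rho\big(\{1\}^j\times T\mid B_j\big),\qquad
B_j=\bigcup_{0\leq i<j}\{1\}^i\times\{0\}\times W.
\end{equation}

\begin{lem}\label{Descent}
Let $\rho$ be invariant. If $\rho''=0$ almost surely, then $\rho'=0$ almost surely.
\end{lem}

\begin{proof}
Write $W=\Fl^3\oplus U$, where $U$ is spanned by $e_4,e_5,\dots$. For non-zero $a\in\Fl^3$, put
$$V_a=\spn{\Fl a+U}/\spn U.$$
We check that these spaces almost surely satisfy the hypotheses of Lemma \ref{Plane}.

Since $\rho''=0$, almost surely every vector $v(1,1,y)$ lies in $\spn{\{x_1=0\}\cup\{x_2=0\}}$. Let $a,b$ be linearly independent, let $\alpha,\beta\in\Fl^\times$, and let $\iota:W\to U$ be a linear isomorphism. Apply \eqref{SameLaw} to the injection $(x_1,x_2,y)\mapsto x_1\alpha a+x_2\beta b+\iota(y)$. We find that almost surely
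$$\spn{\alpha a+\beta b+U}\subseteq\spn{\Fl a+U}+\spn{\Fl b+U}.$$
This inclusion is trivial when $\alpha\beta=0$, so (i) holds.

For (ii) we use a device from the theory of exchangeable sequences (see \cite[Chapter 1]{Ka}). Let $a,b,c$ be a basis of $\Fl^3$, put $H=\Fl a+\Fl b+U$, and let $T$ be a finite subset of $\Fl c+U$. Then $T\subseteq\Fl c+U_0$ for some finite-dimensional $U_0\subset U$. Both $H$ and $U$ have countably infinite dimension, so there is a linear isomorphism $H\to U$ that is the identity on $U_0$. Extend it to an injection $\phi:W\to W$ by setting $\phi(c)=c$.

We have $\phi(T)=T$ and $\phi(H)=U$, so $\rho(T\mid H)$ and $\rho(T\mid U)$ have the same law. The first never exceeds the second, and therefore they are almost surely equal. This means that $\spn T\cap\spn H\subseteq\spn U$. As there are countably many $T$, we obtain $V_c\cap(V_a+V_b)=0$ almost surely. This holds for every ordered basis, which proves (ii).

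By Lemma \ref{Plane}, almost surely $v(e_1)\in\spn U$, and so $\rho'(\{0\})=0$. The result follows from the invariance of $\rho'$ under translations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Dense}]
Suppose that the proposition fails, and let $v_t$ be given by Lemma \ref{Linearize}. Define a random affine map $L:W\to\Fl^t$ by $L(x)=l_0+\sum_i x_il_i$, where the $l_i$ are independent and uniform. Affinely independent points have independent uniform images under $L$. Hence the rank function $\rho_t$ of $v_t\circ L$ is invariant.

By compactness, a subsequence of the $\rho_t$ converges in law to a random $\rho\in\mathcal R$. The probability of any event that involves only finitely many ranks converges along this subsequence, and in particular $\rho$ is invariant. We shall show that almost surely
\begin{equation}\label{Two}
\rho'(\{0\})=1\qquad\text{and}\qquad\rho^{(k)}=0.
\end{equation}
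This is a contradiction, by $k-1$ applications of Lemma \ref{Descent}.

A fixed number of independent uniform points of $\Fl^t$ are affinely independent with probability tending to $1$ as $t\to\infty$. So Lemma \ref{Linearize} (ii) implies that the vectors $v(e_1+e_j)$, $j\geq2$, are almost surely linearly independent. Let $T$ be a finite subset of $\{0\}\times W$. Then at most $|T|$ of these vectors lie in $\spn T$, and so
$$\sum_{j\geq 2}\mathbb P\big(v(e_1+e_j)\in\spn T\big)\leq|T|.$$
The bijection $x\mapsto x+x_1e_j$ fixes $T$ and sends $e_1$ to $e_1+e_j$. Hence every term in this sum equals $\mathbb P(v(e_1)\in\spn T)$, which must therefore be zero. Since $T$ was arbitrary, this proves the first part of \eqref{Two}.

For the second part, given $x\in\Fl^t$, let $\pi(x)$ be the probability that
$$v_t(x)\in\operatorname{span}\{v_t(x+\omega_1h_1+\dots+\omega_kh_k):\omega\in\Omega,\ \omega\neq0\},$$
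where $h_1,\dots,h_k$ are independent and uniform in $\Fl^t$. Let $0<\beta<1$, and let $\theta$ be the density of the set $X=\{x:\pi(x)<\beta\}$. Apply Lemma \ref{Box} to the set of $k$-tuples whose sum is in $X$. It shows that a uniformly random $k$-cube lies in $X$ with probability at least $\theta^{2^k}$.

By Lemma \ref{Linearize} (i), every cube has a vertex whose image is in the span of the images of the others. Seen from any one of its vertices, a uniformly random cube is again uniformly random. So the probability that a specified vertex has this property and lies in $X$ is at most $\beta$. It follows that $\theta^{2^k}\leq2^k\beta$.

Now let $u=e_1+\dots+e_k$, and consider the $J$ cubes
$$\Big(u+\sum_{i=1}^k\omega_i(e_{jk+i}-e_i)\Big)_{\omega\in\Omega},\qquad1\leq j\leq J.$$
Their vertices other than $u$ form a finite subset $T_J$ of $B_k$. The $Jk$ directions $e_{jk+i}-e_i$ are linearly independent. Thus, given $L(u)$, the images of these cubes under $L$ are independent uniformly random cubes based at $L(u)$. Therefore
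$$\mathbb P\big(\rho_t(\{u\}\mid T_J)=1\big)\leq\E\,\big(1-\pi(L(u))\big)^J\leq(2^k\beta)^{2^{-k}}+(1-\beta)^J.$$
This bound is independent of $t$, so it also holds for $\rho$. Letting $J\to\infty$ and then $\beta\to0$, we find that $\rho(\{u\}\mid B_k)=0$ almost surely. By \eqref{Iterate} and translation invariance, $\rho^{(k)}=0$ almost surely, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
Take $k$ and $P$ from Proposition \ref{Relation}, and then $r$ from Proposition \ref{Dense}. These depend only on $\ell$, $s$ and $A$. Suppose that $x\mapsto\chi_x$ is an affine injection of $\Fl^r$ whose values are all small characters, and put $z(x)=\eta_{\chi_x}$. The number $\eta_\chi$ determines $K_\chi$, and hence determines $\chi$ up to a non-zero scalar. So $z$ takes each value at most $\ell-1$ times. By Proposition \ref{Dense} there is a $k$-cube on which $P$ does not vanish, and this contradicts Proposition \ref{Relation}.
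\end{proof}

\section{Counting fields with a small unit: proof of Theorem \ref{Main}, part (a)}

We apply Theorem \ref{General} with $F=\Q$, $S=\{\infty\}$ and $\ell=2$, and put $r=r(2,1,A)$. The space of characters is then $\Q^\times/\Q^{\times2}$. Since $\hgt(\varepsilon_d)=\frac12\log\varepsilon_d$, the character of any field satisfying \eqref{Small} is $A$-small.

\begin{proof}[Proof of Corollary \ref{Products}]
Let $\mathcal E$ be the set of tuples in question, and let $\theta$ be its density. Choose $a_i^0,a_i^1\in\mathcal A_i$ independently and uniformly. Suppose that the $r$ numbers $a_i^0a_i^1$ are multiplicatively independent modulo squares. Then the $2^r$ products $a_1^{\omega_1}\cdots a_r^{\omega_r}$ form an affine subspace of dimension $r$ in $\Q^\times/\Q^{\times2}$. By Theorem \ref{General}, the corresponding tuples do not all lie in $\mathcal E$.

On the other hand, for each non-empty set $I$ of indices, the product $\prod_{i\in I}a_i^0a_i^1$ is a square with probability at most $1/N$. Lemma \ref{Box} now gives $\theta^{2^r}\leq2^r/N$, and so $\theta\leq2N^{-2^{-r}}$.
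\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, part (a)]
Let $K$ be a real multiquadratic field of degree $n$. Take each $\mathcal A_i$ to be the set of the $n$ positive square-free integers $a$ with $\sqrt a\in K$. These form a group modulo squares, so each quadratic subfield of $K$ arises from exactly $n^{r-1}$ tuples. The result follows from Corollary \ref{Products}, with $\delta=2^{-r}$.
\end{proof}

\section{Simultaneous extreme class numbers: proof of Theorem \ref{Main}, part (b)}

We use sets of integers in which the difference of any two elements divides both of them. Such sets were introduced by D. R. Heath-Brown \cite{HB}. We need a version with local conditions.

\begin{lem}\label{Special}
Let $r\geq0$ and $y\geq2$. There are distinct positive integers $b_0,\dots,b_r$ with $\log b_i\ll_r y$, such that $b_i-b_j$ divides $b_i$ whenever $i\neq j$, and each $b_i$ is a square in $\Q_p$ for all $p\leq y$.
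\end{lem}

\begin{proof}
Let $Q=8\prod_{p\leq y}p$. For $r=0$ take $b_0=1$. Given $b_0,\dots,b_r$, put $N=(Qb_0\cdots b_r)^2$ and consider $N,N+b_0,\dots,N+b_r$. The divisibility conditions hold because every $b_i$ divides $N$. The local conditions hold because $N$ is a square and $(N+b_i)/b_i\equiv1\pmod Q$.
\end{proof}

As in \cite{La}, we approximate $L(1,\chi)$ by means of a result of Granville and Soundararajan.

\begin{pro}[Proposition 2.2 of \cite{GrSo}]\label{Euler}
Let $B>2$ be fixed. All but at most $Z^{2/B+o(1)}$ primitive characters $\chi$ of conductor at most $Z$ satisfy
$$L(1,\chi)=\left(1+O\left(\frac1{\log\log Z}\right)\right)\prod_{p\leq(\log Z)^B}\left(1-\frac{\chi(p)}p\right)^{-1}.$$
\end{pro}

\begin{proof}[Proof of Theorem \ref{Main}, part (b)]
Fix $r$, let $x$ be large, and put $y=\log x/\log\log x$. Take $b_0,\dots,b_r$, $Q$ and $N=(Qb_0\cdots b_r)^2$ as in Lemma \ref{Special} and its proof. Then $\log N\ll y$, so $N=x^{o(1)}$. For an integer $t\in(x,2x]$, write
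$$X_i=b_i+Nt=b_iL_i\qquad(0\leq i\leq r).$$
Each $L_i$ is congruent to $1$ modulo $Qb_0\cdots b_r$. Hence it is coprime to $N$, and $X_i$ is a square in $\Q_p$ for all $p\leq y$. Since $X_i-X_j$ divides $N$, the $L_i$ are pairwise coprime. The number of $t$ for which some $L_i$ is not square-free is
$$\ll\sum_{y<p\leq x^{1/2+o(1)}}\left(\frac x{p^2}+1\right)=o(x).$$
We discard these $t$. The $r(r+1)/2$ fields $\Q(\sqrt{X_iX_j})$ with $i\neq j$ are then distinct, and they generate a field of degree $2^r$. It remains to show that each of them has the required properties for all but $o(x)$ values of $t$.

Fix $i,j$ with $b_i>b_j$, and let $d$ be the discriminant of $\Q(\sqrt{X_iX_j})$. The part of $d$ coprime to $N$ is $L_iL_j$. So $d=x^{2+o(1)}$, and different $t$ give different $d$. The number $w=X_j/(b_i-b_j)$ is an integer, and $w+1=X_i/(b_i-b_j)$. Thus the field contains the unit
$$2w+1+2\sqrt{w(w+1)}=x^{1+o(1)},$$
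and since $\varepsilon_d>\sqrt d/2$ we have $\varepsilon_d=d^{1/2+o(1)}$.

Next, $\chi_d(p)=1$ for all $p\leq y$. Put $z=(3\log x)^{12}$, and apply Proposition \ref{Euler} with $Z=x^3$ and $B=12$. Together with Mertens' theorem, it shows that for all but $x^{1/2+o(1)}$ of the remaining $t$,
\begin{equation}\label{LValue}
L(1,\chi_d)=(e^\gamma+o(1))(\log y)\exp\Big(\sum_{y<p\leq z}\frac{\chi_d(p)}p\Big).
\end{equation}
There are $O(y/\log y)$ primes $p>y$ dividing $N$, and they contribute $o(1)$ to the sum. For the other primes, $\chi_d(p)$ equals the Legendre symbol $\xi_p(t)=\big(\frac{X_iX_j}p\big)$.

Modulo such a prime, $X_iX_j$ is a quadratic polynomial in $t$ with distinct roots and square leading coefficient. Hence $\sum_{t\bmod p}\xi_p(t)=-1$. For distinct $p,p'$ the Chinese Remainder Theorem gives $\sum_{x<t\leq2x}\xi_p(t)\xi_{p'}(t)=x/(pp')+O(pp')$, and therefore
$$\sum_{x<t\leq2x}\Big(\sum_{\substack{y<p\leq z\\ p\nmid N}}\frac{\xi_p(t)}p\Big)^2\ll x\sum_{p>y}\frac1{p^2}+z^2\ll\frac xy.$$
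So the sum in \eqref{LValue} is $o(1)$ for all but $o(x)$ values of $t$. For these we have $L(1,\chi_d)=(e^\gamma+o(1))\log\log d$, and \eqref{Extreme} follows from \eqref{Dirichlet}.
\end{proof}

\end{document}
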